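\documentclass[pra,tightenlines]{revtex4}
\usepackage{bbm,amsfonts,amssymb,amsmath}
\newcommand{\W}{{\mathcal W}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The exact geometry of separability on the PPT border of the qutrit magic simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magic simplex $\W$ of Bell-diagonal qutrits and decide separability exactly on the whole seven-dimensional border of its PPT region. A typical face of this border carries an elliptic curve, whose points give a complete set of explicit inequalities. Only $21$ faces are free of bound entanglement. We also derive from triality a criterion stronger than realignment, and we show that no finite level of the symmetric extension hierarchy decides separability in $\W$.
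\end{abstract}

\maketitle

\section{Introduction}

Positivity under partial transposition (PPT) is the simplest test of separability. For two qutrits it is not sufficient, and the entangled states that pass it are bound entangled \cite{Hor98}. A natural place to study this gap is the magic simplex $\W$, the eight-dimensional set of mixtures of the nine Bell states generated by the Weyl operators.

Baumgartner, Hiesmayr and Narnhofer \cite{BHN1,BHN} found regions of bound entanglement in $\W$ by optimizing witnesses. They treated mixtures of the unity with three Bell states on a phase space line, and left the case of three non-collinear Bell states for later work. The exact results that followed concern symmetric families of low dimension. Bertlmann and Krammer \cite{BK} solved a family with three parameters. The Choi type maps classified by Ha and Kye \cite{HK} supply the witnesses for the four-parameter family whose weights are constant on two parallel lines.

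For the full simplex the best classification is numerical. Popp and Hiesmayr \cite{PH} found $81.0\%$ of the PPT states to be separable and $13.9\%$ to be bound entangled, with $5.1\%$ undecided. Closed forms of the PPT and realignment criteria \cite{SPH} and a sufficient spectral condition for separability \cite{Patra} are known. All states of $\W$ that are not PPT are distillable \cite{SPH2}.

Our main result is a necessary and sufficient separability criterion for every state on the PPT border of $\W$, that is, every PPT state whose partial transpose is singular. This set has dimension seven, and no further symmetry is assumed. For every ray from the unity that meets this border, the criterion decides whether the ray contains bound entanglement.

We recall the qubit case first and then reduce the qutrit problem to $3\times3$ matrices. We treat the faces met by the line families and then all remaining faces. The last two parts concern the realignment criterion and symmetric extensions.

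\section{Bipartite Qubits}

The mixtures of the four qubit Bell states form a tetrahedron, and the PPT states are those with all weights at most $1/2$ \cite{Hor96}. Their border consists of four triangles, each spanned by equal mixtures of two Bell states. These mixtures are separable. Hence the whole border is separable, and by convexity so is every segment joining it to the normalized unity.

The same reasoning applies to qutrits. If a ray from the unity meets the PPT border in a separable state, all PPT states on the ray are separable. If it meets the border in an entangled state, the ray contains an interval of bound entangled states, because the separable states form a closed set.

\section{Bipartite Qutrits}

Indices are taken modulo $3$, a bar denotes complex conjugation, and $w=e^{2\pi i/3}$. As in Ref.~\cite{BHN}, let $W_{k,l}|s\rangle=w^{k(s-l)}|s-l\rangle$, and let $P_{k,l}$ be the projector onto $3^{-1/2}\sum_sW_{k,l}|s\rangle\otimes|s\rangle$. We write $a=(k,l)$ for a point of phase space. The simplex $\W$ consists of the states $\rho=\sum_ac_aP_a$.

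We use three facts from Ref.~\cite{BHN1}.
\begin{itemize}
\item The twirl, which is the average over the unitaries $W_a\otimes\bar W_a$, maps a state $\rho$ to $\sum_a\Tr(\rho P_a)P_a$ and preserves separability.
\item Affine maps of phase space preserve separability in $\W$.
\item The twelve line states $\frac13\sum_{a\in\ell}P_a$ are separable.
\end{itemize}

The partial transpose splits into three equal blocks \cite{BHN1}. In the basis $|x+y\rangle\otimes|y-x\rangle$, labelled by $(x,y)$, transposition of the second qutrit gives
\begin{equation}
P_{k,l}^\Gamma=\tfrac13A_{k,l}\otimes\one_3,\qquad
(A_{k,l})_{xx'}=w^{k(x-x')}\delta_{x+x'+l,0}.
\end{equation}
The $A_a$ are the phase point operators of the discrete Wigner function \cite{Gross}. They have eigenvalues $1,1,-1$ and obey $\Tr A_aA_b=3\delta_{ab}$. We write $A=A_{0,0}$ for the parity. Thus $\rho\in\W$ is PPT exactly when
\begin{equation}\label{sigma}
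\sigma=\sum_ac_aA_a
\end{equation}
is positive semidefinite. The weights are recovered from
\begin{equation}\label{weights}
3c_{k,l}=\Tr\sigma A_{k,l}=\sigma_{ll}+2\re\,(w^k\sigma_{l+1,l-1}).
\end{equation}

Consider a product vector $\psi\otimes\chi$ and put $\phi_j=\bar\chi_{-j}$. The partial transpose of its projector is the projector onto the vector with components
\begin{equation}
M(\psi,\phi)_{xy}=\psi_{x+y}\phi_{x-y}.
\end{equation}
Its twirl therefore has $\sigma=MM^\dagger$. So $\rho$ is separable exactly when $\sigma$, or equivalently $\bar\sigma$, is a sum of matrices $MM^\dagger$.

The matrices $M$ are known as Moore matrices \cite{BP}. Direct calculation gives
\begin{align}
M(\phi,\psi)&=M(\psi,\phi)A,\qquad \xi^TM(\psi,\phi)=\phi^TM(\xi,\psi),\label{sym}\\
\det M(\xi,\psi)&=\xi_0\xi_1\xi_2(\psi_0^3+\psi_1^3+\psi_2^3)-(\xi_0^3+\xi_1^3+\xi_2^3)\psi_0\psi_1\psi_2.\label{det}
\end{align}

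\section{The PPT border of the magic simplex $\W$}

The PPT border is the union of the faces
\[
\F_\xi=\{\rho\in\W\;|\;\sigma\ge0,\ \sigma\xi=0\},\qquad 0\ne\xi\in\mathbb C^3 .
\]
For $\rho\in\F_\xi$, every term $MM^\dagger$ in a decomposition of $\bar\sigma$ must satisfy $\xi^TM=0$, that is,
\begin{equation}\label{curve}
\sum_x\xi_x\,\psi_{x+y}\,\phi_{x-y}=0\qquad(y=0,1,2).
\end{equation}
By Eqs.~(\ref{sym}) and (\ref{det}), $\psi$ then lies on the Hesse cubic $E_\xi=\{\psi\,|\,\det M(\xi,\psi)=0\}$.

We call $\xi$ \textit{regular} if $E_\xi$ is smooth. This happens exactly when
\begin{equation}\label{regular}
\xi_0\xi_1\xi_2\ne0\quad\text{and}\quad(\xi_0^3+\xi_1^3+\xi_2^3)^3\ne27(\xi_0\xi_1\xi_2)^3 ,
\end{equation}
see Ref.~\cite{AD}. The other vectors are those orthogonal to one of the twelve vectors $|j\rangle$ and $(1,w^m,w^n)$. The projectors onto these twelve \textit{line vectors} are the matrices $\sigma$ of the line states. Clifford unitaries permute the $A_a$ by affine maps and act transitively on the lines \cite{Gross}. We may therefore assume $\xi_0=0$ whenever $\xi$ is not regular.

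\subsection{The geometry on a line}

\begin{theorem}\label{thline}
Let $\xi=(0,\xi_1,\xi_2)$. If $\xi_1\xi_2(\xi_1^3+\xi_2^3)=0$, all states in $\F_\xi$ are separable. Otherwise $\rho\in\F_\xi$ is separable if and only if
\begin{equation}\label{linecrit}
\sigma_{01}=\sigma_{02}=0\quad\text{and}\quad\sigma_{00}\ge2|\sigma_{12}| .
\end{equation}
\end{theorem}

\noindent\textit{Proof.}
Suppose $\xi_1=0$; the case $\xi_2=0$ is the same. Then $\sigma_{22}=0$, and $c_{k,2}\ge0$ in Eq.~(\ref{weights}) forces $\sigma_{01}=0$. So $\sigma$ is diagonal and $\rho$ is a mixture of two line states.

Suppose $\xi_2=-w^k\xi_1$. Then $A_a\xi=-\xi$ for $a=(k,0)$, hence $A_a\sigma=\sigma$. It follows that $c_a=1/3$ and that the weights are symmetric under reflection in $a$. So $\rho$ is a mixture of the four line states through $a$.

In the remaining case $E_\xi$ is the triangle $\psi_0\psi_1\psi_2=0$. Opposite cyclic shifts of $\psi$ and $\phi$ only permute the columns of $M$, so we may take $\psi_0=0$. Equation~(\ref{curve}) then gives $\phi_0=0$, and the columns of $M$ are
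\[
(0,\psi_1\phi_1,\psi_2\phi_2),\qquad(\psi_1\phi_2,0,0),\qquad(\psi_2\phi_1,0,0).
\]
Hence $MM^\dagger$ satisfies (\ref{linecrit}), and so does every sum of such matrices. Equality holds for $\psi=\phi=(0,\sqrt{\xi_2},\sqrt{-\xi_1})$. Every state of the face that satisfies (\ref{linecrit}) is a mixture of this one and the line state with $\sigma=|0\rangle\langle0|$. \hfill$\square$

\medskip
As a check, take the family of Ref.~\cite{BHN},
\[
\rho=\frac{1-s}{9}\one_9+\alpha P_{0,0}+\beta P_{1,0}+\gamma P_{2,0},\qquad s=\alpha+\beta+\gamma .
\]
Here $\sigma_{00}=(1+2s)/3$, $\sigma_{11}=\sigma_{22}=(1-s)/3$ and $\sigma_{12}=\alpha+w^2\beta+w\gamma$. A state on the PPT cone $|\sigma_{12}|=(1-s)/3$ is thus separable exactly when $s\ge1/4$ or the two smallest of $\alpha,\beta,\gamma$ coincide. For $\alpha=0$ the cone reads $27\beta\gamma=(4s-1)(2s+1)$. Bound entanglement then occurs where $\beta\gamma<0$, which is the region found in Refs.~\cite{BHN1,BHN}.

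\subsection{The geometry beyond lines}

Almost every $\xi$ is regular. The matrix $M(\xi,\psi)$ then has rank exactly two for $\psi\in E_\xi$, since at a point of lower rank the gradient of the determinant would vanish. Each $\psi\in E_\xi$ therefore has one partner $\phi$ solving Eq.~(\ref{curve}), up to a factor. It is the cross product of two independent columns of $M(\xi,\psi)$.

\textbf{Which states of such a face are separable?} The pairs $(\psi,\phi)$ that describe the product states also provide all the inequalities we need.

\begin{theorem}\label{thmain}
Let $\xi$ be regular. A state $\rho=\sum_ac_aP_a\in\F_\xi$ is separable if and only if
\begin{equation}\label{main}
\sum_ac_a\,\langle\psi|A_a|\psi\rangle\,\langle\phi|A_a|\phi\rangle\;\le\;|\langle\psi|\phi\rangle|^2
\end{equation}
for all solutions $(\psi,\phi)$ of Eq.~(\ref{curve}). The separable states in $\F_\xi$ form a three-dimensional convex body. Its boundary consists precisely of the twirled pure product states in $\F_\xi$, so each separable state in $\F_\xi$ is a mixture of two of them.
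\end{theorem}

The proof has four steps. We parametrize the product states, write the slack in (\ref{main}) as a square, show that each product state saturates one inequality, and show that the product states enclose the body.

\medskip
\noindent\textit{Step 1: parametrization.}
Put $e(x)=e^{2\pi ix}$. For $\im\tau>0$ define the vector $\theta(z)\in\mathbb C^3$ by
\[
\theta_j(z)=\sum_{n\equiv j\ (3)}e(\tau n^2/6+nz).
\]
It obeys
\begin{equation}\label{quasi}
\theta(z+1)=\theta(z),\qquad\theta(z+\tau)=e(-3\tau/2-3z)\,\theta(z).
\end{equation}
It is classical that $\theta$ embeds $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ in the projective plane as a smooth Hesse cubic, and that every smooth Hesse cubic arises in this way \cite{AD,Mumford}. We fix $\tau$ so that the image is $E_\xi$.

Define a $3\times2$ matrix, with column index $\nu=0,1$, by
\[
T(z)_{x\nu}=\sum_{n\equiv2x\ (3),\ n\equiv\nu\ (2)}e(\tau n^2/12+nz).
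\]
Multiply two theta series and pass to the sum and the difference of the summation indices. This gives the addition formula
\begin{equation}\label{add}
M\big(\theta(p+z),\theta(p-z)\big)=T(p)\,T(z)^T .
\end{equation}
With the Pauli matrices $\Sigma_1,\Sigma_3$, the series also show that
\begin{equation}\label{shift}
T(-z)=AT(z),\qquad T(z+\tfrac12)=T(z)\Sigma_3,\qquad T(z+\tfrac\tau2)=e(-\tfrac{3\tau}4-3z)\,T(z)\Sigma_1 .
\end{equation}

The matrix $T(p)$ has rank two for every $p$. Indeed, choose $z$ such that $\theta(p+z)$ has no zero component. Then $E_{\theta(p+z)}=E_\xi$ is smooth, so the left side of Eq.~(\ref{add}) has rank two.

Take one solution of Eq.~(\ref{curve}). By Eq.~(\ref{sym}) both vectors lie on $E_\xi$, so up to factors they are $\theta(p\pm z_0)$ for some $p$ and $z_0$. Equation~(\ref{add}) gives $\xi^TT(p)=0$. Hence all pairs $(\theta(p+z),\theta(p-z))$ solve Eq.~(\ref{curve}). There are no other solutions, because $\psi$ determines $\phi$.

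For $\rho\in\F_\xi$ we can now write $\bar\sigma=T(p)\,S\,T(p)^\dagger$ with a $2\times2$ matrix $S\ge0$. The state is separable exactly when $S$ lies in the convex cone generated by the positive definite matrices
\[
I(z)=T(z)^T\,\overline{T(z)} .
\]

\medskip
\noindent\textit{Step 2: the slack is a square.}
Writing out components gives
\begin{equation}\label{traces}
\Tr MAM^\dagger=|\langle\psi|\phi\rangle|^2,\qquad
\Tr\bar A_aMAM^\dagger=\langle\psi|A_a|\psi\rangle\langle\phi|A_a|\phi\rangle ,
\end{equation}
where $M=M(\psi,\phi)$. So (\ref{main}) states that
\begin{equation}\label{main2}
\Tr\bar\sigma\,\Tr(MAM^\dagger)-\Tr(\bar\sigma MAM^\dagger)\ge0 .
\end{equation}
For the solution with parameter $v$ we have
\[
MAM^\dagger=T(p)\,O(v)\,T(p)^\dagger,\qquad O(v)=T(v)^TA\,\overline{T(v)} .
\]

For $2\times2$ matrices let $B(S,O)=\Tr S\Tr O-\Tr SO$, the polarization of the determinant. With $\Sigma=\Sigma_3\Sigma_1$ it equals $\Tr(\Sigma S^T\Sigma^TO)$. Since the determinant is multiplicative, the left side of (\ref{main2}) is $\det(T(p)^\dagger T(p))\,B(S,O(v))$. Thus (\ref{main}) is equivalent to
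\begin{equation}\label{Bineq}
B(S,O(v))\ge0\quad\text{for all }v\in\mathbb C .
\end{equation}

For a product state we get $B(I(z),O(v))=\Tr GAG^\dagger$, with $G=T(z)\,(T(v)\Sigma)^T$. By Eq.~(\ref{shift}), $T(v)\Sigma$ is a nonzero multiple of $T(v')$, where $v'=v+(1+\tau)/2$. By Eq.~(\ref{add}), $G$ is then again a Moore matrix, and Eq.~(\ref{traces}) yields
\begin{equation}\label{square}
B(I(z),O(v))=\kappa(v)\,|f_z(v')|^2,\qquad
f_z(u)=\sum_j\theta_j(z+u)\,\overline{\theta_j(z-u)},
\end{equation}
with $\kappa(v)>0$. This proves that (\ref{main}) is necessary.

By Eq.~(\ref{shift}), the translates of $I(z)$ by half periods are positive multiples of its Pauli conjugates. So $\one_2$ is a positive combination of these translates. Moreover
\begin{equation}\label{centre}
B(\one_2,O(v))>0\quad\text{for all }v .
\end{equation}
Otherwise $f_z(v')$ would vanish for all $z$. This is impossible, because the $\theta_j$ are linearly independent holomorphic functions.

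\medskip
\noindent\textit{Step 3: every $f_z$ has a zero.}
We use a parity argument of the kind familiar from inversion symmetric topological insulators \cite{FK}. Suppose $f_z$ has no zero. Then its phase is $e(L(u))$ for a continuous real function $L$ on $\mathbb C$. Since $f_z(0)>0$ and $f_z(-u)=\overline{f_z(u)}$, we can take $L$ odd.

By Eq.~(\ref{quasi}), the shifts $u\to u+1$ and $u\to u+\tau$ multiply the phase by the constants $1$ and $e(-6\re z)$. Each period $\lambda$ therefore changes $L$ by a constant, which is additive in $\lambda$. As $L$ is odd, this constant equals $2L(\lambda/2)$. Hence
\[
L\big(\tfrac{1+\tau}2\big)=L\big(\tfrac12\big)+L\big(\tfrac\tau2\big).
\]
At a half period $u$ the vectors $\theta(z+u)$ and $\theta(z-u)$ are proportional, and Eq.~(\ref{quasi}) gives the phase of $f_z(u)$ directly. At $u=\frac12,\frac\tau2,\frac{1+\tau}2$ the phases are
\[
1,\qquad e(-3\re z),\qquad-e(-3\re z).
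\]
The third is not the product of the first two, a contradiction.

\medskip
\noindent\textit{Step 4: the product states enclose the centre.}
Let $\hat I(z)=I(z)/\Tr I(z)$. By Step 3 and Eq.~(\ref{centre}), $\hat I(z)\ne\one_2/2$. So its Bloch vector has a direction $n(z)$ on the unit sphere. The map $n$ is continuous, even and doubly periodic. By Eq.~(\ref{shift}),
\[
n(z+\tfrac12)=R_3\,n(z),\qquad n(z+\tfrac\tau2)=R_1\,n(z),
\]
where $R_i$ is the half turn about the $i$th axis.

We claim that $n$ is onto. If not, its compact image misses a point $y$ off the third axis, and hence also $R_3y$. Choose a complex coordinate on the sphere in which $y=0$, $R_3y=\infty$, and $R_3$ is the map $\zeta\mapsto1/\zeta$. The two poles of the third axis are then $\pm1$.

In this coordinate $n(z)=e(L(z))$ for a continuous complex function $L$. The difference $L(z)-L(-z)$ is a constant integer and vanishes at $0$, so $L$ is even. For a period $\lambda$, the difference $L(z+\lambda)-L(z)$ is constant and vanishes at $z=-\lambda/2$, so $L$ is periodic. Finally $L(z+\frac12)+L(z)$ is a constant integer $k$. Inserting $z=-\frac14$ and $z=-\frac14-\frac\tau2$ gives
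\[
L(\tfrac14)=L(\tfrac14+\tfrac\tau2)=k/2 .
\]
Thus $n(\frac14)$ and $n(\frac14+\frac\tau2)$ are the same pole. But $R_1$ exchanges the poles. This contradiction proves the claim.

Now let $S$ have trace one and satisfy (\ref{Bineq}). Since $n$ is onto, there are $z$ and $r\ge0$ with
\[
S=(1-r)\tfrac12\one_2+r\,\hat I(z).
\]
By Step 3 we can choose $v$ with $B(I(z),O(v))=0$. Then Eqs.~(\ref{Bineq}) and (\ref{centre}) give $r\le1$. So $S$ lies between $\hat I(z)$ and the point $\hat I(z')$ in the opposite direction, and $\rho$ is separable.

Every ray from $\one_2/2$ thus leaves the separable body at a point $\hat I(z)$, and every $\hat I(z)$ is such a point. The distance of $\hat I(z)$ from $\one_2/2$ has a positive minimum, so the body is three-dimensional. This completes the proof. \hfill$\square$

\medskip
If $z$ and $\bar z$ are treated as independent, the entries of $I(z)$ are theta functions of second order on the abelian surface $(E_\xi\times\bar E_\xi)/\mathbb Z_3^2$. The boundary of the separable body is therefore a real sheet of its Kummer surface, and Eq.~(\ref{square}) is an instance of the classical addition theorem \cite{Mumford}. We do not need this interpretation.

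\subsection{The regions of bound entanglement}

\begin{corollary}
The face $\F_\xi$ is free of bound entanglement for exactly $21$ directions $\xi$: the twelve line vectors and the nine eigenvectors of the $A_a$ with eigenvalue $-1$. For regular $\xi$, every boundary point of the separable body is a limit of bound entangled states in $\F_\xi$.
\end{corollary}

\noindent\textit{Proof.}
The $21$ directions are those in the first case of Theorem~\ref{thline}. In its second case, take a state of the face satisfying (\ref{linecrit}) with strict inequality and $\sigma_{12}\ne0$. Its $\sigma$ has rank two, and all its weights are positive by Eq.~(\ref{weights}). A small change with $\sigma_{01}\ne0$ therefore stays in $\F_\xi$ and is entangled.

Let $\xi$ be regular. No $c_a$ vanishes on the whole separable body, because the form $A_a$ has signature $(2,1)$ and cannot vanish on a two-dimensional subspace. Along the boundary the weights are real analytic in $z$, so they are all positive for a dense set of $z$. Also $I(z)$ is positive definite. Near these boundary points, the points just outside the body are PPT states in $\F_\xi$, and they are entangled. \hfill$\square$

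\medskip
In the interior of the separable body the weights are positive and (\ref{main}) is strict for all unit solutions of Eq.~(\ref{curve}). By compactness this persists for nearby states of the PPT border. Hence the rays on which PPT implies separability fill a region of full dimension in $\W$, and so do the rays that contain bound entanglement. Theorems~\ref{thline} and \ref{thmain} tell the two kinds apart whenever the ray meets the PPT border inside $\W$. In particular they decide every point on the PPT border of the non-collinear family of Ref.~\cite{BHN}.

\section{The realignment border}

The realignment criterion detects a large part of the bound entanglement in $\W$ \cite{PH}. \textbf{Does its border also contain an open piece of the separability border?} We show that it does not.

Put $D_{k,l}=w^{-kl}W_{k,l}$ and $[(k,l),(k',l')]=kl'-lk'$, so that $D_aD_b=w^{[a,b]}D_{a+b}$. Let $b_a=\Tr\rho\,(D_a\otimes\bar D_a)$. In $\W$ the realignment criterion reads $\sum_{a\ne0}|b_a|\le2$ \cite{SPH}.

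For a real function $g$ on phase space with $g_{-a}=-g_a$, define
\[
C(g)=\frac12\sum_{a\ne0}e^{ig_a}b_a,\qquad
\eta_a=\sum_{d:\,[a,d]=1}g_d,\qquad
g^\pm=\frac{-g\pm\eta}2 .
\]
Realignment is the statement that $|C(g)|\le1$ for all $g$. It is a $2\times2$ minor of the following condition.

\begin{theorem}\label{thtri}
Every separable two-qutrit state satisfies, for all $g$,
\begin{equation}\label{gram}
\begin{pmatrix}1&C(g)&C(g^-)\\C(g)&1&C(g^+)\\C(g^-)&C(g^+)&1\end{pmatrix}\ge0 .
\end{equation}
Consequently, almost every state of $\W$ with $\sum_{a\ne0}|b_a|=2$ is entangled.
\end{theorem}

\noindent\textit{Proof.}
On traceless Hermitian $3\times3$ matrices consider the scalar product $(U,V)=\frac16\Tr UV$ and Okubo's product
\[
U*V=\mu\,UV+\bar\mu\,VU-\tfrac13\Tr(UV)\,\one_3,\qquad\mu=\tfrac12+\tfrac{i\sqrt3}6 .
\]
This is a composition algebra, meaning that $(U*V,U*V)=(U,U)(V,V)$ \cite{Okubo}. In particular, left and right multiplication by a unit vector are isometries.

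In the Weyl basis $D_a*D_b=2\re(\mu w^{[a,b]})D_{a+b}$, except that $D_a*D_{-a}=0$. The coefficient is $1$ for $b=a$, it is $-1$ for $[a,b]=1$, and it is $0$ for $[a,b]=-1$; compare Ref.~\cite{Elduque}.

Let $R_g$ be the isometry $D_a\mapsto e^{ig_a}D_a$. For $[a,b]=1$ we have
\[
\eta_a=g_b+g_{a+b}+g_{b-a},\qquad\eta_b=-g_a+g_{b-a}-g_{a+b},
\]
and therefore $g^+_a+g^-_b=g_{a+b}$. The same relation holds for $b=a$. This gives the triality relation
\[
R_{g^+}U*R_{g^-}V=R_g(U*V).
\]

For a unit product vector $\psi\otimes\chi$ put
\[
X=3|\psi\rangle\langle\psi|-\one_3=\sum_{a\ne0}x_aD_a,\qquad
Y=3|\bar\chi\rangle\langle\bar\chi|-\one_3=\sum_{a\ne0}y_aD_a .
\]
These are unit vectors with $X*X=X$ and $Y*Y=Y$. Moreover $b_a=x_{-a}y_a$, so $C(g)=(X,R_gY)$. The matrix (\ref{gram}) is the Gram matrix of the three unit vectors
\[
X=X*X,\qquad R_gY=R_{g^+}Y*R_{g^-}Y,\qquad X*R_{g^-}Y .
\]
By linearity it is positive semidefinite for all separable states.

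On the realignment border choose $g_a=-\arg b_a$. Then $C(g)=1$, and (\ref{gram}) forces $C(g^+)=C(g^-)$. This is the equation
\begin{equation}\label{tilt}
\sum_{a\ne0}|b_a|\,\sin\frac{3g_a}2\,\sin\frac{\eta_a}2=0 .
\end{equation}
For almost all phases it is a nontrivial linear condition on the four independent moduli $|b_a|$. Its solutions have measure zero in the border. \hfill$\square$

\medskip
Some PPT states of $\W$ violate realignment \cite{BK}, so the realignment border passes through the interior of the PPT region. Condition (\ref{gram}) therefore detects an open set of bound entangled states that pass both standard tests.

\section{Symmetric extensions}

Level $N$ of the hierarchy of Doherty, Parrilo and Spedalieri \cite{DPS} asks for a symmetric extension of the state. We take its strongest form: $N$ copies of each qutrit, with a positive partial transpose for every subset of the copies. No level is exact for all two-qutrit states \cite{Fawzi}, but this does not settle the question for a symmetric section such as $\W$.

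\begin{theorem}\label{thdps}
For every $N$ there are bound entangled states in $\W$ that pass level $N$.
\end{theorem}

\noindent\textit{Proof.}
We use the dual description of the hierarchy \cite{DPS}. Suppose an observable is strictly positive on all states passing level $N$. Then its expectation value in unit product vectors $\psi\otimes\chi$ is a sum of squares of real polynomials of degree at most $2N$.

Assume that level $N$ is exact on $\W$. Since the twirl preserves the level, every Bell-diagonal observable that is strictly positive on product states is then such a sum of squares. We contradict this by restricting to the zeros of a realignment witness. The final limiting argument follows Scheiderer \cite{Sch}.

\medskip
\noindent\textit{The zeros.}
Write $t=x_{(1,0)}$ and $u_j=x_{(j,1)}$. For a pure state, $|t|^2+\sum_j|u_j|^2=1$, and $X*X=X$ reads
\begin{equation}\label{pure}
t^2-\bar t=\sum_ju_j\bar u_{j+1},\qquad
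u_j^2-u_{j+1}u_{j+2}=\bar u_j+t\bar u_{j+1}+\bar t\bar u_{j-1}.
\end{equation}
Choose $g_{(1,0)}=-\delta$, $g_{(0,1)}=0$ and $g_{(1,1)}=g_{(2,1)}=\pi$. The witness $1-C(g)$ is nonnegative on product states. It vanishes exactly when $X=R_gY$, that is, when
\[
(t,u_0,u_1,u_2)\quad\text{and}\quad(e^{i\delta}t,u_0,-u_1,-u_2)
\]
both describe pure states.

Put $u_1=m+\zeta$ and $u_2=m-\zeta$. Near the state $|0\rangle$, where $t=1$, the linearization of Eq.~(\ref{pure}) shows that $(u_0,\zeta)$ are real analytic coordinates on the pure states. It also shows that $t-1$ is of second order. With $O_k$ denoting terms of order at least $k$, Eq.~(\ref{pure}) gives
\[
2m=-u_0+\bar\zeta^2+\tfrac34\bar u_0^2+O_3,\qquad
(1+2\re t)\im t=2\im\big[(u_0-m)\bar\zeta\,\big].
\]

The second state has coordinates $(u_0,-\zeta)$, and we need $m(u_0,-\zeta)=-m(u_0,\zeta)$. By the implicit function theorem this fixes $u_0=\bar\zeta^2+O_3$ as an analytic function of $\zeta$, and then $m=O_3$. The two values of $|t|$ agree automatically. Comparing their phases, we find that the zeros near $|0\rangle$ form the plane curve
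\begin{equation}\label{H}
H(\zeta)=\delta,\qquad H(\zeta)=\tfrac43\im\zeta^3+O_4 ,
\end{equation}
where $H$ is real analytic. With the phases fixed by $\psi_0,\chi_0>0$, the vectors $\psi$ and $\chi$ are analytic functions of $\zeta$ that do not depend on $\delta$.

\medskip
\noindent\textit{A function positive on the zeros.}
Let $\sin\delta=\frac43\varepsilon^3$ with small $\varepsilon,\delta>0$. On the zeros of the witness, the Bell-diagonal observable
\[
Q=1-\re\,(e^{-i\delta}b_{(1,0)})
\]
equals $1-|t|^2$. If this is small, $\psi$ is close to a basis vector, which a unitary $D_a\otimes\bar D_a$ moves to $|0\rangle$ without changing any $b_a$. There $Q=2|\zeta|^2+O_4$, and Eq.~(\ref{H}) forces $|\zeta|\ge\varepsilon(1-o(1))$. Hence $Q>\varepsilon^2$ on all zeros.

By compactness, $\lambda(1-C(g))+Q-\varepsilon^2$ is strictly positive on product states for large $\lambda$. Our assumption therefore gives
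\begin{equation}\label{sos}
Q-\varepsilon^2=\sum_iF_i(\psi,\chi)^2\quad\text{on the zeros},
\end{equation}
where the degree and the number of the real polynomials $F_i$ are bounded independently of $\varepsilon$.

\medskip
\noindent\textit{The limit.}
Condition (\ref{sos}) is semialgebraic in $\varepsilon$ and the coefficients of the $F_i$. For small $\varepsilon$ we may thus choose these coefficients as convergent Laurent series in $\varepsilon^{1/n}$ for some $n$ \cite{BCR}. Substitute $\zeta=\varepsilon v$. Each $F_i$ becomes such a series, with coefficients that are real polynomials in $\re v$ and $\im v$. The curve (\ref{H}) becomes
\[
h(v,\varepsilon)=h_0(v)+\varepsilon h_1(v)+\dots=0,\qquad h_0=\im v^3-1,
\]
with polynomials $h_k$. The left side of Eq.~(\ref{sos}) is $\varepsilon^2(2|v|^2-1)+O(\varepsilon^3)$.

The cubic $h_0$ is irreducible and its real zero set is a smooth curve. So every real zero of $h_0$ is a limit of zeros of $h$, and every polynomial vanishing on these zeros is divisible by $h_0$.

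Let $\varepsilon^r$ be the lowest power occurring in the $F_i$. If $r<1$, divide Eq.~(\ref{sos}) by $\varepsilon^{2r}$ and let $\varepsilon\to0$. The coefficients of $\varepsilon^r$ must vanish on $h_0=0$, so they have the form $q_ih_0$. Replacing $F_i$ by $F_i-\varepsilon^rq_ih$ keeps Eq.~(\ref{sos}) valid on the curve and raises $r$ by at least $1/n$. After finitely many steps $r\ge1$, and the limit gives real polynomials $p_i$ with
\[
2|v|^2-1=\sum_ip_i(v)^2\quad\text{on }\im v^3=1 .
\]

This curve has branches asymptotic to each of the three lines $\im v^3=0$. If the largest degree $d$ of the $p_i$ is at least two, their parts of degree $d$ vanish on these lines and are divisible by $\im v^3$. Subtracting multiples of $h_0$ then lowers $d$. So we may take $d\le1$. The difference of the two sides has degree at most two and is divisible by $h_0$, hence it vanishes identically. At $v=0$ this says that $-1$ is a sum of squares, which is absurd. \hfill$\square$

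\section{Summary}

We have determined all separable states on the PPT border of the qutrit magic simplex. The kernel of the partial transpose selects a face and a Hesse cubic. If the cubic is singular, Theorem~\ref{thline} gives the answer in closed form. If it is smooth, the inequalities (\ref{main}) are necessary and sufficient, and the twirled product states themselves form the boundary of the separable body. Bound entanglement appears in all faces except $21$.

The realignment border behaves differently. It carries separable states only on the set (\ref{tilt}) of measure zero, and the Gram condition (\ref{gram}) improves on it. Finally, no fixed level of the symmetric extension hierarchy describes the separable states of $\W$.

We have not solved the separability problem in all of $\W$. The thickness of the bound entangled layer below the PPT border remains open, and so do the rays that leave the simplex before reaching that border.

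\end{document}
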